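# Sharp stability of isometries between unit spheres of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a map between the unit spheres of two real Banach spaces distorts distances by at most ε and has δ₀-dense range, where δ₀ > 0 is an absolute constant. We prove that its radial extension is additive up to an error Cε, with C absolute, and that its range is Cε-dense. The order of the error is optimal. The proof combines a regularity estimate for approximate isometries with an infinitesimal rigidity theorem for arbitrary unit spheres. It follows that the Gromov–Hausdorff distance between unit spheres, the same distance between unit balls, and the quasi-Banach Kadets distances are all Lipschitz equivalent.

## 1. Introduction

All Banach spaces are real and nonzero. We write $S_X$ and $B_X$ for the unit sphere and the closed unit ball of $X$.

### Previous results

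Tingley [16] asked whether every surjective isometry $S_X\to S_Y$ extends to a linear map. Positive answers were found for atomic JBW\*-triples by Fernández-Polo and Peralta [2], for unital C\*-algebras by Mori and Ozawa [9], and in dimension two by Banakh [1], among other cases. See also Nakamura and Tanaka [10] on convex boundaries in finite dimensions. The general problem was solved in 2026.

**Theorem (OpenAI [13]).** *The radial extension of a surjective isometry between the unit spheres of two real Banach spaces is a surjective linear isometry.*

This is the analogue for spheres of the Mazur–Ulam theorem [8]. For maps between whole spaces, Hyers and Ulam [4] posed the corresponding stability problem. Gevirtz [3] solved it with an error linear in ε, Omladič and Šemrl [12] found the sharp constant, and Šemrl and Väisälä [14] treated almost surjective maps. Those arguments use arbitrarily large scales, which a sphere does not have.

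For spheres, estimates are known in particular spaces; see Liu and Zhang [7] and Vestfrid [17]. For general spaces, [13] and an ultraproduct argument give stability with an unspecified modulus. For unit balls, Kalton and Ostrovskii obtained an unspecified modulus and asked for an explicit one [6, Theorem 3.6 and the following remark].

### New results

For any map $f:S_X\to S_Y$, let $F(tx)=tf(x)$, for $t\ge0$ and $x\in S_X$, be its radial extension. Put

$$\operatorname{dis}f=\sup_{x,z\in S_X}\big|\,\|f(x)-f(z)\|-\|x-z\|\,\big|,\qquad \delta(f)=\sup_{y\in S_Y}\operatorname{dist}(y,f(S_X)),$$

$$Q(f)=\sup_{(a,b)\ne(0,0)}\frac{\|F(a+b)-Fa-Fb\|}{\|a\|+\|b\|}.$$

**Theorem A.** *There are absolute constants $\delta_0>0$ and $C$ such that, for all Banach spaces $X,Y$ and every map $f:S_X\to S_Y$ with $\delta(f)\le\delta_0$,*

$$\tfrac13\operatorname{dis}f\le Q(f)\le C\operatorname{dis}f\qquad\text{and}\qquad\delta(f)\le C\operatorname{dis}f.$$

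The map need not be continuous, injective or odd. The lower bound on $Q(f)$ is immediate, and it shows that the upper bound has the right order for every such $f$. Some density hypothesis is necessary: consider the map sending $\pm1\in\mathbb R$ to the two basis vectors of $\ell_1^2$. The constants come from a compactness argument and are not computed.

Already the case $\operatorname{dis}f=0$ strengthens [13].

**Corollary 1.** *An isometric embedding $S_X\to S_Y$ with $\delta_0$-dense range is surjective and extends to a linear isometry.*

Following [6], let $d_K(X,Y)$ be the Kadets distance: the infimum of the Hausdorff distances between $B_X$ and $B_Y$ over all linear isometric embeddings of $X,Y$ into a common Banach space. For $0<r<1$, define $d_r(X,Y)$ in the same way using $r$-normed spaces. Let $d_{GH}$ denote the Gromov–Hausdorff distance.

**Corollary 2.** *The quantities $d_{GH}(S_X,S_Y)$, $d_{GH}(B_X,B_Y)$ and $d_r(X,Y)$ agree up to factors depending only on $r$. If $X$ has nontrivial type or is a $C(K)$-space, they also agree with $d_K(X,Y)$, up to factors depending only on $r$ and $X$.*

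Thus the modulus in the theorem of Kalton and Ostrovskii is linear.

**Corollary 3.** *If $\dim X=n$ and $\delta(f)\le\delta_0$, there is a linear map $A:X\to Y$ with*

$$\sup_{x\in S_X}\|f(x)-Ax\|\le C\sqrt n\,\log(2n)\operatorname{dis}f,$$

*where $C$ is absolute. The dependence on $n$ is optimal up to the logarithm.*

In particular, the dimension-free conclusion of Theorem A cannot be improved to closeness to a linear map.

The core of the proof is a first-order rigidity statement. For a map $\xi$ between vector spaces write

$$\Omega_\xi(a,b)=\xi(a+b)-\xi(a)-\xi(b),\qquad T_\xi(x,z)=\Omega_\xi(x,z-x)=\xi(z)-\xi(x)-\xi(z-x).$$

Call a positively homogeneous map $\xi:X\to X$ a *flex* if

- **(F1)** $\|\Omega_\xi(a,b)\|\le\min(\|a\|,\|b\|)$ for all $a,b$;
- **(F2)** $\|z-x+sT_\xi(x,z)\|\ge\|z-x\|$ whenever $\|x\|=\|z\|$ and $s\in\mathbb R$.

Condition (F2) linearizes the preservation of distances on a sphere when both the map and the norm are allowed to vary.

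**Theorem B.** *Every flex of a Banach space is linear.*

Section 3 proves the regularity estimate that produces (F1) in a blow-up limit. Section 4 proves Theorem B. Its outline is modelled on [13]: attain a maximal radial defect, find an invariant convex set of chord directions, and combine a fixed point theorem with a planar comparison. In [13] the invariant set comes from exact equality cases of the triangle inequality. These are not available for flexes, and Lemmas 4.1–4.3 replace them. The theorem of [13] itself is used once, in Section 5.

## 2. Preliminaries

For $\sigma\ne0$ let $J(\sigma)=\{\varphi\in S_{X^*}:\varphi(\sigma)=\|\sigma\|\}$. We use the standard inequality

$$\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|\le\frac{2\|a-b\|}{\|a\|}.\tag{2.1}$$

If $\|o\|\le t<1$ and $\sigma\neq0$, the ray $o+\mathbb R_+\sigma$ meets the unit sphere at a unique point $o+\lambda_0\sigma$. Convexity gives

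$$|\lambda-\lambda_0|\le\frac{\lambda_0}{1-t}\,\big|\,\|o+\lambda\sigma\|-1\big|\qquad(\lambda\ge0).\tag{2.2}$$

Hence $\lambda_0$ is a Lipschitz function of $(o,\sigma)$ as long as $\|o\|\le t$ and $\|\sigma\|$ stays between two positive constants. The Lipschitz constant depends only on these bounds.

Every map $\xi$ satisfies

$$\Omega_\xi(a+e,b)-\Omega_\xi(a,b)=\Omega_\xi(a+b,e)-\Omega_\xi(a,e).\tag{2.3}$$

So (F1) implies that $\Omega_\xi$ and $T_\xi$ are Lipschitz. Expansion in a basis shows that a flex is bounded on bounded subsets of each finite-dimensional subspace.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Elements of the ultraproduct $X_{\mathcal U}$ of spaces $X_n$ are written $[a_n]$.

**Lemma 2.1.** *Let $\xi_n:X_n\to Y_n$ be positively homogeneous, with*

$$\|\Omega_{\xi_n}(a,b)\|\le\min(\|a\|,\|b\|)+\theta_n\max(\|a\|,\|b\|),$$

*where $(\theta_n)$ is bounded and $\lim_{\mathcal U}\theta_n=0$. Then there is a positively homogeneous $\xi:X_{\mathcal U}\to Y_{\mathcal U}$ with $\Omega_\xi([a_n],[b_n])=[\Omega_{\xi_n}(a_n,b_n)]$.*

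*Proof.* By (2.3) and symmetry, the right side does not depend on the representatives. Using a Hamel basis, choose a representative $(a_n)$ of each $a\in X_{\mathcal U}$ that depends linearly on $a$. Extend the quotient map from bounded sequences onto $Y_{\mathcal U}$ to a linear map $\pi$ on the whole product $\prod Y_n$. Put $\xi(a)=\pi((\xi_n(a_n))_n)$. ∎

Vectors of equal norm have representatives of equal norm. So if every $\xi_n$ is a flex, then $\xi$ is a flex.

## 3. Regularity of approximate isometries

Let $\varepsilon>0$, let $\operatorname{dis}f\le\varepsilon$, and put $q=Q(f)+\varepsilon$. In this section *small* means less than a suitable absolute constant, and $O(\cdot)$ denotes a scalar or vector with an absolute implied constant. We assume throughout that $q$ and $\delta(f)$ are small.

The map $F$ preserves norms. For a bounded number of terms and real coefficients,

$$F\Big(\sum\lambda_ia_i\Big)=\sum\lambda_iFa_i+O\Big(q\sum|\lambda_i|\,\|a_i\|\Big).\tag{3.1}$$

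**Proposition 3.1.** *We have $\delta(f)=O(\varepsilon)$. Moreover, for an absolute constant $C_1$,*

$$\|\Omega_F(a,b)\|\le C_1\big(q\min(\|a\|,\|b\|)+(\varepsilon+q^2)\max(\|a\|,\|b\|)\big).$$

It will be enough to estimate $T_F$ at nearby unit vectors. Indeed, let $\|x\|=1$ and $\|a\|\le\frac12$, and write $x+a=\lambda x_1$ with $\lambda>0$ and $\|x_1\|=1$. Then $a=(x_1-x)+(\lambda-1)x_1$, so

$$\|x_1-x\|\le2\|a\|,\qquad\Omega_F(x,a)=T_F(x,x_1)+O(q\|a\|).\tag{3.2}$$

For $a,c\in X$ and $c'\in Y$ define

$$P_a(c)=\|c+a\|-\|c\|,\qquad P'_a(c')=\|c'+Fa\|-\|c'\|.$$

**Lemma 3.2.** *Let $x,x_1\in S_X$ and $\eta\ge0$, and let $r=\|x_1-x\|$ and $\rho\ge q$ be small. Suppose that the following holds for both vectors $a=\pm(x_1-x)$.*

$(*)$ *Whenever $\frac14\le\|c\|\le2$ and $\|c'-Fc\|\le3q$, there is $\bar c\in X$ with $\|\bar c-c\|\le\rho$ and $P_a(\bar c)\le P'_a(c')+\eta$.*

*Then $T_F(x,x_1)=O(\varepsilon+\eta+r\rho)$.*

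*Proof.* Put $a=x_1-x$, $\Delta=T_F(x,x_1)$ and $D=\|\Delta\|$, and assume $D>0$. Choose $v\in S_X$ with $\|Fv-\Delta/D\|\le\delta(f)+q$. There is $k\in\{\pm\frac12,\pm\frac32\}$ such that $e=x+kv$ satisfies

$$\|e\|\ge1.1,\qquad\|x-e/4\|\le7/8.$$

Indeed, if one of $x\pm v/2$ has norm at least $1.1$, take that vector as $e$. Otherwise choose $k=\pm\frac32$ with $\|e\|\ge\frac32$, and note that $x-e/4=\frac34(x\mp v/2)$.

Suppose $\|y'-Fe\|\le\frac1{100}$ and $\psi\in J(y')$. Then $\psi(Fe)\ge1.08$. Since $Fe=Fx+kFv+O(q)$, we obtain $k\psi(\Delta)\ge0.06D$. If $k<0$, interchange $x$ and $x_1$, keeping $e$ and $D$. This replaces $a$ by $-a$ and $\Delta$ by $-\Delta+O(qr)$. In either case we now have $\|x-e/4\|\le0.88$ and

$$\psi(\Delta)\ge D/25-O(qr)\quad\text{whenever }\psi\in J(y'),\ \|y'-Fe\|\le\tfrac1{100}.\tag{3.3}$$

Let $\|\sigma-e\|\le\frac1{200}$. Then $\|x-\sigma/4\|\le0.9$. Hence $z=x-\lambda\sigma\in S_X$ for a number $\lambda=\lambda(\sigma)\in[\frac14,2]$ that is Lipschitz in $\sigma$. Set

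$$c=c(\sigma)=\lambda\sigma=x-z,\qquad c'=Fx-Fz.$$

These vectors satisfy the hypotheses of $(*)$. The vector $(c'+Fa)/\lambda$ lies within $\frac1{100}$ of $Fe$, and $Fx_1-Fz=c'+Fa+\Delta$. By (3.3),

$$P_a(c)\ge\|c'+Fa+\Delta\|-\|c'\|-2\varepsilon\ge P'_a(c')+D/25-O(\varepsilon+qr).$$

Take $\bar c$ from $(*)$ and put $\bar\sigma=\bar c/\lambda$, so that $\|\bar\sigma-\sigma\|\le4\rho$. If $\|\bar\sigma-e\|\le\frac1{200}$, then $c(\bar\sigma)=\mu\bar c$ with $\mu=1+O(\rho)$. The identity $P_a(\mu\bar c)=\mu P_{a/\mu}(\bar c)$ gives $|P_a(\mu\bar c)-P_a(\bar c)|\le2|\mu-1|r$. Therefore

$$P_a(c(\bar\sigma))\le P_a(c(\sigma))-D/25+O(\varepsilon+\eta+r\rho).$$

Starting at $\sigma=e$, we can take this step $\lfloor1/(800\rho)\rfloor$ times. Since $|P_a|\le r$, the conclusion follows. ∎

**Lemma 3.3.** *We have $\delta(f)=O(\varepsilon)$.*

*Proof.* Let $0<r=\|a\|\le\sqrt q$ and put $N=\sqrt q/r\ge1$. For $c,c'$ as in $(*)$, convexity and (3.1) give

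$$P'_a(c')\ge\frac{\|c'\|-\|c'-NFa\|}N\ge\frac{\|c\|-\|c-Na\|}N-O\Big(\frac qN\Big)\ge P_a(c-Na)-O(r\sqrt q).$$

Thus $(*)$ holds with $\rho=\sqrt q$ and $\eta=O(r\sqrt q)$. Lemma 3.2 yields

$$T_F(x,x_1)=O(\varepsilon+\sqrt q\,\|x_1-x\|)\qquad(x,x_1\in S_X),$$

the estimate being trivial when $\|x_1-x\|>\sqrt q$.

Let $\delta>\delta(f)$ be small and let $y\in S_Y$. Choose $x\in S_X$ with $\|y-Fx\|\le\delta$. Then choose $a$ with $\|a\|\le\delta$ and $\|y-Fx-Fa\|\le\delta^2$. By (3.2),

$$\|y-F(x+a)\|\le\delta^2+O(\varepsilon+\sqrt q\,\delta).$$

Normalizing $x+a$ at most doubles this distance. Hence $\delta(f)\le2\delta(f)^2+O(\varepsilon+\sqrt q\,\delta(f))$. This proves the lemma, because $q$ and $\delta(f)$ are small. ∎

With this density we can follow chords in $Y$ as well as in $X$, which gives a much better form of $(*)$.

**Lemma 3.4.** *Let $\frac15\le\|d\|\le3$ and $\|d'-Fd\|\le6q$, and let $b\in X$ have small norm. Then there is $\bar d=d+O(q)$ with*

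$$P_b(\bar d)\ge P'_b(d')-O(\varepsilon+q^2+q\|b\|).$$

*Proof.* After scaling by a bounded factor, we have $\|d\|=1$ and $d'=Fd+O(q)$.

*Claim.* There is an absolute $K\ge1$ with the following property. If $R\ge q$ is small and $\|d_1-d\|\le R$, then there are $\bar d\in X$ and $d_1'\in Y$ with

$$\|\bar d-d\|\le Kq,\qquad\|\bar d\|\le\|d'\|+O(\varepsilon),\qquad\|d_1'\|\le\|d_1\|+O(\varepsilon),\tag{3.4}$$

$$d_1'=d'+F(d_1-\bar d)+O(\varepsilon+qR).\tag{3.5}$$

To prove it, we cross the ball back and forth, alternating chords of $X$ parallel to $d_1$ with chords of $Y$ parallel to $d'$.

Put $x_0=d$, and suppose that $x_j\in S_X$ and $\|x_j-d\|\le\frac14$. Then $\|x_j-d_1\|\le\frac13$, so $z_j=x_j-\lambda_jd_1\in S_X$ for some $\lambda_j\in[1,3]$. The point $Fz_j+(\lambda_j-1)d'=F(x_j-d_1)+O(R)$ has norm at most $\frac12$, while $Fz_j+\lambda_jd'=Fx_j+O(R)$. By (2.2) there is $\mu_j=\lambda_j+O(R)$ with $Fz_j+\mu_jd'\in S_Y$. By Lemma 3.3 we can choose $x_{j+1}\in S_X$ with

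$$Fx_{j+1}=Fz_j+\mu_jd'+O(\varepsilon).$$

Now $F(x_{j+1}-z_j-\mu_jd)=O(q)$, so $x_{j+1}-z_j=\mu_jd+O(q)$. Thus $x_{j+1}-x_j=O(R)$, and we can take $N$ steps with $1/N=O(R)$.

Summing over $0\le j<N$, put $L=\sum\lambda_j$ and write $\sum\mu_j=(1+\theta)L$. Then $1/L=O(R)$ and $\theta=O(R)$. Define

$$\bar d=\frac{\sum(x_{j+1}-z_j)}{\sum\mu_j},\qquad d_1'=\frac{\sum(Fx_j-Fz_j)}{\sum\lambda_j}.$$

The triangle inequality and $\operatorname{dis}f\le\varepsilon$ give (3.4). Telescoping gives

$$d_1-\bar d=\theta\bar d-\frac{x_N-x_0}L,\qquad d_1'-d'=\theta d'-\frac{Fx_N-Fx_0}L+O(\varepsilon).$$

Since $F\bar d=d'+O(q)$, (3.1) gives (3.5). This proves the claim.

Now fix $\psi\in J(d'+Fb)$. Choose $\tau$ minimizing, to within $\varepsilon$, the function

$$G(\tau)=\|d+b+\tau\|-\psi(F\tau)\qquad(\|\tau\|\le Kq).$$

Apply the claim with $d_1=d+b+\tau$ and $R=\|b\|+Kq$, and write $\bar d=d+\bar\tau$. By (3.4), (3.5) and (3.1),

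$$\|d_1\|\ge\psi(d_1')-O(\varepsilon)\ge\|d'+Fb\|+\psi(F\tau)-\psi(F\bar\tau)-O(\varepsilon+qR).$$

Since $G(\bar\tau)\ge G(\tau)-\varepsilon$, it follows that $\|\bar d+b\|\ge\|d'+Fb\|-O(\varepsilon+qR)$. Combine this with $\|\bar d\|\le\|d'\|+O(\varepsilon)$. ∎

*Proof of Proposition 3.1.* Let $r=\|a\|$ be small and let $c,c'$ be as in $(*)$. Apply Lemma 3.4 with $d=c+a$, $d'=c'+Fa$ and $b=-a$, and put $\bar c=\bar d-a$. Then

$$P_b(\bar d)=-P_a(\bar c),\qquad P'_b(d')=-P'_a(c')+O(qr).$$

So $(*)$ holds with $\rho=O(q)$ and $\eta=O(\varepsilon+q^2+qr)$. Lemma 3.2 and (3.2) give $\Omega_F(x,a)=O(\varepsilon+q^2+q\|a\|)$ for $\|x\|=1$ and small $\|a\|$. For the remaining $\|a\|\le1$ this follows from the definition of $Q(f)$. Symmetry and homogeneity finish the proof. ∎

## 4. Infinitesimal rigidity: proof of Theorem B

Let $\xi$ be a flex of $X$. Write $\Omega=\Omega_\xi$, $T=T_\xi$ and $S=S_X$. By the Hahn–Banach theorem, (F2) says that *some* $\varphi\in J(z-x)$ annihilates $T(x,z)$.

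**Lemma 4.1.** *If $\|x\|=\|z\|$ and $x\ne z$, then every $\varphi\in J(z-x)$ annihilates $T(x,z)$.*

*Proof.* We may assume $x,z\in S$. Put $\sigma=z-x$. Suppose that $\varphi(v)>0$ for some $\varphi\in J(\sigma)$ and $v=\pm T(x,z)$. For small $\lambda>0$ put $\sigma_\lambda=\sigma+\lambda v$. If $\psi\in J(\sigma_\lambda)$, then $\psi(\sigma_\lambda)\ge\varphi(\sigma_\lambda)$ and $\psi(\sigma)\le\varphi(\sigma)$. Therefore

$$\psi(v)\ge\varphi(v)>0\qquad(\psi\in J(\sigma_\lambda)).\tag{4.1}$$

By (F2) and continuity of $T$, there cannot be pairs $(x_\lambda,z_\lambda)\to(x,z)$ such that $\|x_\lambda\|=\|z_\lambda\|$ and $z_\lambda-x_\lambda$ is a positive multiple of $\sigma_\lambda$. If $[x,z]$ meets the open unit ball, turning the chord about an interior point produces such pairs. So the lemma holds for all chords meeting the open ball.

Now suppose $[x,z]\subset S$. If $\|z+\lambda v\|\ge1$ and $\|x-\lambda v\|\ge1$ for all $\lambda>0$, the intermediate value theorem gives $\mu\in[0,\lambda]$ with $\|x-\mu v\|=\|z+(\lambda-\mu)v\|$. These are again pairs of the excluded kind.

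Suppose instead that $\|z+\lambda_0v\|<1$ for some $\lambda_0>0$. The line through $x$ and $z$ meets $B_X$ in a segment $I=[\bar x,\bar z]\subset S$, which we orient by $\sigma$. By convexity, each relative interior point $o$ of $I$ has $\|o+\lambda v\|<1$ for small $\lambda>0$. Hence, for $o\in I\setminus\{\bar z\}$ and small $\lambda$, the ray $o+\mathbb R_+\sigma_\lambda$ enters the open ball, and its exit point tends to $\bar z$ as $\lambda\to0$.

Choose $\psi_\lambda\in J(\sigma_\lambda)$. The case already proved gives $\psi_\lambda(T(o,\bar z))\to0$. This also holds for $o=\bar z$, since $T(\bar z,\bar z)=0$. Positive homogeneity gives $T(x,z)=T(x,\bar z)-T(z,\bar z)$, which contradicts (4.1).

Finally, if $\|x-\lambda_0v\|<1$ for some $\lambda_0>0$, argue in the same way with the rays $o-\mathbb R_+\sigma_\lambda$ and the identity $T(x,z)=T(\bar x,z)-T(\bar x,x)$. ∎

For $\sigma\ne0$ and $\varphi\in J(\sigma)$, define the positively homogeneous function

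$$h=h_{\sigma,\varphi}=\varphi\circ\xi-\frac{\varphi(\xi(\sigma))}{\|\sigma\|}\,\varphi.$$

Lemma 4.1 for the pair $(-\sigma,\sigma)$ shows that $h$ vanishes on $\mathbb R\sigma$. For all $x,z$,

$$h(z)-h(x)=\varphi(T(x,z))+h(z-x).\tag{4.2}$$

In particular, $h$ takes equal values at the two ends of every chord of $S$ parallel to $\sigma$.

### 4.1. The maximal defect

For $0\le t\le1$, let $m(t)$ be the supremum of

$$\varphi(T(x,p))=h_{u,\varphi}(p)-h_{u,\varphi}(x)$$

over all flexes of all Banach spaces and all configurations

$$\|x\|=\|u\|=1,\qquad\|p\|=t,\qquad p-x\in\mathbb Ru,\qquad\varphi\in J(u).$$

The negative of a flex is a flex, so $m$ also bounds the absolute values. We have $0\le m\le1$ and $m(0)=m(1)=0$. Take ultraproducts of almost extremal configurations at levels $t_n\to t$ and apply Lemma 2.1. This shows that $m$ is upper semicontinuous and that each supremum $m(t)$ is attained. Put $M=\max m$.

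*It suffices to prove that $M=0$.* In that case homogeneity gives $\varphi(T(x,z))=0$ for all $x\ne z$ and $\varphi\in J(z-x)$. Fix $b\in X$. The vector field $W(x)=\Omega(x,b)$ is bounded and Lipschitz, and it vanishes at $0$. Also

$$W(z)-W(x)=T(x+b,z+b)-T(x,z)$$

is annihilated by every element of $J(z-x)$. So the distance between two trajectories of $W$ has right derivative zero, and the flow of $W$ consists of surjective isometries fixing $0$. They are linear by the Mazur–Ulam theorem. Each is at bounded distance from the identity, hence equals it. Thus $W=0$, and $\xi$ is additive and therefore linear.

Suppose from now on that $M>0$. Let $t\in(0,1)$ be the **least** number with $m(t)=M$. Fix a flex and a configuration attaining $m(t)$, with interior point $p=ty$, $y\in S$, direction $u_0$ and functional $\varphi_0$. Implied constants may now depend on $t$.

For $u\in S$, the line $p+\mathbb Ru$ meets $S$ at

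$$x(u)=p-au,\qquad z(u)=p+cu,$$

where $a,c\in[1-t,1+t]$ and $a+c\le2$. Put $\alpha=c/(a+c)$ and $\gamma=a/(a+c)$, so that $p=\alpha x(u)+\gamma z(u)$. Define

$$w(u)=\xi(p)-\alpha\xi(x(u))-\gamma\xi(z(u))=\Omega(\alpha x(u),\gamma z(u)).$$

The map $w:S\to X$ is bounded and Lipschitz. For any $h=h_{\sigma,\psi}$,

$$\psi(w(u))=h(p)-\alpha h(x(u))-\gamma h(z(u)).\tag{4.3}$$

Taking $\sigma=u$ gives

$$\varphi(w(u))\le M\quad(\varphi\in J(u)),\qquad\varphi_0(w(u_0))=M.\tag{4.4}$$

### 4.2. An invariant face

**Lemma 4.2.** *Let $u,u_1\in S$ with $\|u_1-u\|\le r$, where $r$ is sufficiently small. Let $\varphi\in J(u)$ and $\kappa=1-\varphi(u_1)$. For $0<s\le1$,*

$$|\varphi(w(u_1)-w(u))|\le\kappa/s+O(sr+r^2).$$

*Proof.* Put $h=h_{u,\varphi}$ and $e=u_1-u$. Let $a_1,c_1,\alpha_1,\gamma_1$ be the parameters of $u_1$, and let $I=[-a_1,c_1]$. For $\lambda\in I$, let $x_\lambda$ and $z_\lambda$ be the points where the oriented line $p+\lambda e+\mathbb Ru$ enters and leaves the ball. Set

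$$H(\lambda)=h(x_\lambda)=h(z_\lambda).$$

This function is bounded. The points $x(u_1)$ and $z(u_1)$ lie on the lines with $\lambda=-a_1$ and $\lambda=c_1$. By (4.3),

$$\varphi(w(u_1)-w(u))=H(0)-\alpha_1H(-a_1)-\gamma_1H(c_1).\tag{4.5}$$

We estimate the second differences of $H$. Let $k>0$ and $\lambda\pm k\in I$. The chords $(x_\lambda,z_{\lambda+k})$ and $(x_{\lambda-k},z_\lambda)$ have difference vectors

$$A_i=\ell_iu+ke,\qquad\ell_i=a_1+c_1+O(r)\ge k\qquad(i=1,2).$$

They pass through points $o_i=p+O(r)$. Their directions $\sigma_i=A_i/\ell_i$ lie in $[u,u_1]$ and satisfy

$$\sigma_1-\sigma_2=O(r^2),\qquad\|\sigma_1\|-\varphi(\sigma_1)\le\kappa.$$

Let $T_i(\sigma)$ be the value of $T$ on the oriented chord through $o_i$ with direction $\sigma$. It is Lipschitz in $(o_i,\sigma)$ for $\sigma$ near $u$. By (4.2),

$$H(\lambda+k)-2H(\lambda)+H(\lambda-k)=\varphi\big(T_1(\sigma_1)-T_2(\sigma_2)\big)+h(A_1)-h(A_2).$$

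Write $A_1=(1-\theta)A_2+\theta ke$, where $\theta=1-\ell_1/\ell_2=O(r)$. By (F1) and $h(u)=0$, we have $h(A_2)=h(ke)+O(r)$. Using (F1) again,

$$h(A_1)-h(A_2)=\theta\big(h(ke)-h(A_2)\big)+O(r^2)=O(r^2).$$

Next let $v=\pm(T_1(\sigma_1)-T_2(\sigma_2))$, so that $v=O(r)$, and take $\psi\in J(\sigma_1+sv)$. By Lemma 4.1, $\psi$ annihilates both vectors $T_i(\sigma_1+sv)$. Hence $\psi(v)=O(sr+r^2)$, and

$$\varphi(\sigma_1)+s\varphi(v)\le\psi(\sigma_1+sv)\le\|\sigma_1\|+s\,O(sr+r^2).$$

Thus all second differences of $H$ are bounded in absolute value by a number $E=\kappa/s+O(sr+r^2)$.

Subtract from $H$ the affine function agreeing with it at the ends of $I$, and call the result $G$. At each $\lambda$, take $k$ to be the distance to the nearer end. This gives $2|G(\lambda)|\le\sup|G|+E$, so $\sup|G|\le E$. The right side of (4.5) is $G(0)$. ∎

**Lemma 4.3.** *There is $\Lambda>0$ such that, for all $u,u_*\in S$ and $\varphi\in J(u)$,*

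$$|\varphi(w(u)-w(u_*))|\le\Lambda(1-\varphi(u_*)).$$

*Proof.* Let $L$ be a Lipschitz constant of $w$ and take $\Lambda>2L$. Fix $u_*$ and a sign, and put

$$W(u)=\pm(w(u)-w(u_*))+\Lambda u_*.$$

We must show that $\varphi(W(u))\le\Lambda$. Suppose that $\varphi(W(u))=\Lambda+2\beta$ with $\beta>0$. For a small $\tau>0$ define

$$v_0=u,\qquad e_j=v_j/\|v_j\|,\qquad v_{j+1}=v_j+\tau W(e_j).$$

Choose $\psi_j\in J(e_j)$ with $\psi_0=\varphi$, and put $D_j=\psi_j(W(e_j))$. As long as $D_j\ge\Lambda$, we have $\|v_{j+1}\|\ge\|v_j\|+\tau\Lambda$.

Set $s_j=\tau/\|v_j\|$ and $\kappa_j=1-\psi_{j+1}(e_j)$. Then

$$(\psi_{j+1}-\psi_j)(W(e_j))=\tau^{-1}(\psi_{j+1}-\psi_j)(v_{j+1}-v_j)\ge\kappa_j/s_j.$$

By (2.1), $\|e_{j+1}-e_j\|=O(s_j)$. Lemma 4.2 with $s=s_j$ gives

$$\psi_{j+1}\big(W(e_{j+1})-W(e_j)\big)\ge-\kappa_j/s_j-O(s_j^2).$$

Adding, we obtain $D_{j+1}\ge D_j-O(s_j^2)$, with a constant independent of $j$ and $\tau$. Since

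$$\sum_{j\ge0}\frac{\tau^2}{(1+j\tau\Lambda)^2}\le\tau^2+\frac\tau\Lambda,$$

induction shows that, for small $\tau$, we have $D_j\ge\Lambda+\beta$ for every $j$.

Let $\omega=\limsup\|e_j-u_*\|$. Summing the recursion gives $\limsup\|v_j/(j\tau)-\Lambda u_*\|\le L\omega$. By (2.1), $\omega\le2L\omega/\Lambda$, so $\omega=0$. But then $D_j\le\Lambda+L\|e_j-u_*\|\to\Lambda$, a contradiction. ∎

Consider the convex set $\Gamma=\{u\in S:\varphi_0(u)=1\}$, and put $V(u)=w(u)-Mu$ for $u\in S$.

Let $u\in\Gamma$. By Lemma 4.3 and (4.4), $\varphi_0(w(u))=M$, so $\varphi_0(w(u)+\Lambda u)=M+\Lambda$. Let $u_1$ be the normalization of $w(u)+\Lambda u$, and let $\varphi\in J(u_1)$. The same two facts give

$$\|w(u)+\Lambda u\|=\varphi(w(u))+\Lambda\varphi(u)\le\varphi(w(u_1))+\Lambda\le M+\Lambda.$$

Hence $(w(u)+\Lambda u)/(M+\Lambda)\in\Gamma$. By convexity,

$$u+\tau V(u)\in\Gamma\qquad\text{for }u\in\Gamma,\ 0\le\tau\le1/(M+\Lambda).\tag{4.6}$$

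### 4.3. The contradiction

**Lemma 4.4.** *There are $\eta>0$ and a finite set $\Sigma\subset\mathbb R$ with the following property. For each $u\in S$ there is $s\in\Sigma$ such that, whenever $u'\in S$ and $\|u'-u\|\le\eta$, we have $u'+sy\neq0$ and*

$$\psi(V(u'))\le-\eta\qquad\text{for all }\psi\in J(u'+sy).$$

*Proof.* Associate with $(u,s)$ the quadruple $(a,c,s,g)$, where $g=g(s)=\|u+sy\|-|s|$. Call a quadruple *admissible* if

$$a,c\in[1-t,1+t],\qquad|g|\le1,\qquad t+as\in[0,1],\qquad t-cs\in[0,1].$$

The admissible quadruples form a compact set.

Suppose that $(u,s)$ has an admissible quadruple with $g>0$. Let $\psi\in J(u+sy)$ and $h=h_{u+sy,\psi}$. We have

$$(t+as)y-x(u)=a(u+sy),\qquad(t-cs)y-z(u)=-c(u+sy).$$

Positive homogeneity gives $h(p)=\alpha h((t+as)y)+\gamma h((t-cs)y)$. Also $\psi(u)\ge g$. By (4.3) and the definition of $m$,

$$\psi(V(u))\le\Theta:=\alpha\,m(t+as)+\gamma\,m(t-cs)-Mg.\tag{4.7}$$

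Replacing $(u,s)$ by $(-u,-s)$ replaces the quadruple by its *mirror image* $(c,a,-s,g)$ and preserves $\Theta$. Let $\mathcal K$ be the compact set of admissible quadruples that satisfy, or whose mirror images satisfy, one of the following conditions. Recall that $t$ is fixed.

- **(A)** $t<\frac12$, $\alpha\le\frac12$, $s=t/c$ and $g\ge1-t$.
- **(B)** $s=(1-t)/a$ and $g\ge\gamma$.

In case (A), $m(0)=0$ gives $\Theta\le M(t-\frac12)<0$. In case (B), $m(1)=0$ and the minimality of $t$ give $\Theta\le\gamma(m(t-cs)-M)<0$. Since $\Theta$ is upper semicontinuous, there is $\eta_0>0$ such that $\Theta\le-\eta_0$ and $g>0$ for all admissible quadruples within distance $\eta_0$ of $\mathcal K$.

We claim that for each $u\in S$ some $s$ gives a quadruple in $\mathcal K$. We may replace $u$ by $-u$. The function $g(s)$ is nonincreasing for $s\ge0$. Since $z(u)$ and $x(u)$ are unit vectors,

$$g(t/c)=(1-t)/c,\qquad\|u-(t/a)y\|=1/a.$$

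If $t<\min(\alpha,\gamma)$, assume $\alpha\le\gamma$ and take $s=t/c$. Then $c\le1$ and $t+as=t/\alpha<1$. So the quadruple is admissible and satisfies (A).

Otherwise assume $\alpha\le t$ and take $s=(1-t)/a$. Then $s\le t/c$, so the quadruple is admissible and $g\ge(1-t)/c$. If $\|u+sy\|\ge1$, then also $g\ge1-s$, and therefore

$$g\ge\gamma(1-s)+\alpha(1-t)/c=\gamma.$$

This is (B). If $\|u+sy\|<1$, convexity gives $\|u-s'y\|>1$ for all $s'>0$. When $\gamma\le t$, the preceding argument therefore applies to $-u$. When $\gamma>t$, taking $s'=t/a$ gives $a<1$, and then

$$g\ge(1-t)/c>\alpha/c=\gamma/a>\gamma.$$

This is again (B), and the claim follows.

Finally, replace $s$ by $(1-\theta)s$ for a fixed small $\theta>0$. The quadruple stays within $\eta_0/2$ of $\mathcal K$, and now both $t+as$ and $t-cs$ lie in $[\theta t,1-\theta(1-t)]$. The quadruple is a Lipschitz function of $(u,s)$. It therefore remains admissible and within $\eta_0$ of $\mathcal K$ under uniformly small changes of $u$ and $s$. Take $\Sigma$ to be a sufficiently fine net in the bounded range of $s$, and apply (4.7). ∎

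Put $n_s(u)=\|u+sy\|$. Fix a small $\tau>0$ and let $R(u)=u+\tau V(u)$. By (4.6), $R$ is a continuous self-map of $\Gamma$. Given $u\in\Gamma$, take $s\in\Sigma$ from Lemma 4.4 and $\psi\in J(R(u)+sy)$. Since $V(u)=V(R(u))+O(\tau)$,

$$n_s(R(u))\le n_s(u)+\tau\psi(V(u))\le n_s(u)-\tau\eta/2.\tag{4.8}$$

Let $\theta=\tau\eta/4$. The map $n=(n_s)_{s\in\Sigma}$ sends $\Gamma$ to a bounded subset of $\mathbb R^\Sigma$. Choose $b_1,\dots,b_N\in\Gamma$ such that every point of $n(\Gamma)$ is at sup-distance less than $\theta$ from some $n(b_i)$. Define continuous probability weights $\lambda_i(u)$ proportional to

$$\max\{\theta-\|n(R(u))-n(b_i)\|_\infty,\,0\}.$$

By Brouwer's theorem, some $u\in\operatorname{conv}\{b_1,\dots,b_N\}$ satisfies $u=\sum\lambda_i(u)b_i$. For every $s\in\Sigma$, convexity gives

$$n_s(u)\le\sum\lambda_i(u)\,n_s(b_i)\le n_s(R(u))+\tau\eta/4.$$

This contradicts (4.8). Hence $M=0$, and Theorem B is proved. ∎

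## 5. Proof of Theorem A

For $x,z\in S_X$ we have $\|F(z-x)\|=\|z-x\|$ and $\|T_F(x,z)\|\le3Q(f)$. Thus $\operatorname{dis}f\le3Q(f)$.

Suppose that no choice of $\delta_0$ and $C$ gives the upper bound on $Q(f)$. Then there are maps $f_n:S_{X_n}\to S_{Y_n}$ with

$$\delta(f_n)\le1/n,\qquad Q_n:=Q(f_n)>n\operatorname{dis}f_n.$$

Put $\varepsilon_n=Q_n/n$ and $q_n=Q_n+\varepsilon_n$. Since $Q_n\le2$, we have $\varepsilon_n\to0$. Choose $a_n,b_n$ with

$$\|a_n\|+\|b_n\|=1,\qquad\|\Omega_{F_n}(a_n,b_n)\|\ge Q_n/2\ge q_n/4.\tag{5.1}$$

The maps $f_n$ induce a surjective isometry between the unit spheres of $X_{\mathcal U}$ and $Y_{\mathcal U}$. Its radial extension is $U[x_n]=[F_nx_n]$. By [13], $U$ is a surjective linear isometry. So (5.1) gives $\lim_{\mathcal U}q_n=0$.

After discarding a set of indices not in $\mathcal U$, we may apply Proposition 3.1 to every $f_n$. The maps $\xi_n=F_n/(C_1q_n)$ then satisfy the hypothesis of Lemma 2.1 with $\theta_n=\varepsilon_n/q_n+q_n$. Let $\xi$ be the resulting map. Then $U^{-1}\xi$ satisfies (F1), and by (5.1) it is not additive.

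To check (F2), let $x_n,z_n\in S_{X_n}$ and consider the convex function

$$g_n(s)=\|F_n(z_n-x_n)+sT_{\xi_n}(x_n,z_n)\|.$$

We have $g_n(0)=\|z_n-x_n\|$ and $g_n(C_1q_n)=\|F_nz_n-F_nx_n\|$. These numbers differ by at most $\varepsilon_n$. If $|s|\ge C_1q_n$, convexity gives

$$g_n(s)\ge g_n(0)-\frac{|s|\varepsilon_n}{C_1q_n}\ge g_n(0)-\frac{|s|}{C_1n}.$$

Taking the limit along $\mathcal U$ for each fixed $s\neq0$ proves (F2) for unit vectors. Homogeneity gives it in general. So $U^{-1}\xi$ is a nonlinear flex, contradicting Theorem B.

This proves that $Q(f)\le C\operatorname{dis}f$ whenever $\delta(f)\le\delta_0$. Decrease $\delta_0$ so that it is small in the sense of Section 3. If $\operatorname{dis}f$ is small, Proposition 3.1 with $\varepsilon\downarrow\operatorname{dis}f$ gives $\delta(f)=O(\operatorname{dis}f)$. Otherwise this bound is trivial. ∎

## 6. Proofs of the corollaries

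**Corollary 1.** Theorem A gives $Q(f)=\delta(f)=0$. So $F$ is a linear isometry with dense range. It is onto because $X$ is complete. ∎

**Corollary 2.** We use three results of Kalton and Ostrovskii [6].

1. Let $0\le\sigma<1$, and let $\Phi:X\to Y$ be homogeneous and norm-preserving. Suppose that $\Phi(S_X)$ is $\sigma$-dense in $S_Y$, and that $\|\sum\Phi x_i\|\le\sigma\sum\|x_i\|$ whenever $x_1+x_2+x_3=0$. Then $d_r(X,Y)\le C_r\sigma$ (Theorem 2.6 and Proposition 3.3).
2. We have $d_{GH}(B_X,B_Y)\le2^{2/r-1}d_r(X,Y)$ (Theorem 3.6).
3. If $X$ has nontrivial type or is a $C(K)$-space, then $d_{GH}(B_X,B_Y)\le d_K(X,Y)\le C_{r,X}\,d_r(X,Y)$ (Section 2 and Theorem 3.7).

Suppose that $d_{GH}(S_X,S_Y)<\sigma$, with $\sigma$ small. There is a map $f:S_X\to S_Y$ with $\operatorname{dis}f\le2\sigma$ and $\delta(f)\le2\sigma$. Theorem A gives $Q(f)=O(\sigma)$. Choose one ray from each pair of opposite rays, and let $\Phi$ be the odd map agreeing with $F$ on the chosen rays. Then $\|\Phi x-Fx\|\le2Q(f)\|x\|$, so the first result applies with $O(\sigma)$ in place of $\sigma$. Since always $d_r\le1$, we conclude that

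$$d_r(X,Y)\le C_r'\,d_{GH}(S_X,S_Y)\qquad\text{for all }X,Y.$$

It remains to bound the distance between spheres by the distance between balls. Since $\sup_{b\in B_X}\|x-b\|=1+\|x\|$, a correspondence between $B_X$ and $B_Y$ of distortion $\varepsilon<1$ changes norms by at most $\varepsilon$. Keep the pairs in which at least one point is a unit vector, and normalize the other point. This gives a correspondence between the spheres of distortion at most $3\varepsilon$. For $\varepsilon\ge1$, every correspondence between the spheres satisfies that bound. Hence $d_{GH}(S_X,S_Y)\le3\,d_{GH}(B_X,B_Y)$. ∎

**Corollary 3.** John's theorem [5], applied to the ellipsoid of minimal volume containing $B_X$, gives a Euclidean norm $|\cdot|\le\|\cdot\|$, points $x_1,\dots,x_N\in S_X$ with $N\le n^2$, and weights $c_i>0$ such that

$$\sum c_i=n,\qquad x=\sum c_i\langle x,x_i\rangle x_i\quad(x\in X).$$

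By Cauchy–Schwarz, $\sum c_i|\langle x,x_i\rangle|\le\sqrt n\,\|x\|$. Define $Ax=\sum c_i\langle x,x_i\rangle f(x_i)$. Adding the terms in a binary tree, and using $\|F(-a)+Fa\|\le2Q(f)\|a\|$, gives

$$\|Fx-Ax\|\le Q(f)\,(\lceil\log_2N\rceil+2)\sqrt n\,\|x\|.$$

The upper bound now follows from Theorem A.

For the lower bound we use a result of Sobczyk [15]. For arbitrarily large $n$ there is an $n$-dimensional space $Z$ with a subspace $E$ such that every projection onto $E$ has norm at least $c\sqrt n$, where $c>0$ is absolute. Let $\pi:Z\to W=Z/E$ be the quotient map, and let $s:W\to Z$ be a positively homogeneous, norm-preserving right inverse. For $0<\varepsilon\le n^{-1/2}$, consider the $n$-dimensional subspaces

$$X=\{(z,w):\pi z=0\},\qquad Y=\{(z,w):\pi z=\varepsilon w\}$$

of $Z\oplus_1W$. Normalizing the bijection $(z,w)\mapsto(z+\varepsilon s(w),w)$ gives a surjection $f:S_X\to S_Y$ with $\|f(x)-x\|\le2\varepsilon$. Thus $\operatorname{dis}f\le4\varepsilon$.

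Suppose that a linear map $A:X\to Y$ is within $\lambda\varepsilon$ of $f$ on $S_X$. Write $A(0,w)=(A_1w,A_2w)$. Then

$$\pi A_1=\varepsilon A_2,\qquad\|A_1\|\le(\lambda+2)\varepsilon,\qquad\|A_2-I\|\le(\lambda+2)\varepsilon.$$

If $(\lambda+2)\varepsilon>\frac12$, then $\lambda>\frac12\sqrt n-2$. Otherwise $I-\varepsilon^{-1}A_1A_2^{-1}\pi$ is a projection of $Z$ onto $E$ of norm at most $2\lambda+5$. In both cases $\lambda\ge c'\sqrt n$ for large $n$, with $c'>0$ absolute. ∎

## References

[1] T. Banakh, *Every 2-dimensional Banach space has the Mazur–Ulam property*, Linear Algebra Appl. 632 (2022), 268–280.

[2] F. J. Fernández-Polo and A. M. Peralta, *Tingley's problem through the facial structure of an atomic JBW\*-triple*, arXiv preprint, January 2017.

[3] J. Gevirtz, *Stability of isometries on Banach spaces*, Proc. Amer. Math. Soc. 89 (1983), 633–636.

[4] D. H. Hyers and S. M. Ulam, *On approximate isometries*, Bull. Amer. Math. Soc. 51 (1945), 288–292.

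[5] F. John, *Extremum problems with inequalities as subsidiary conditions*, in Studies and Essays Presented to R. Courant, Interscience, 1948, 187–204.

[6] N. J. Kalton and M. I. Ostrovskii, *Distances between Banach spaces*, Forum Math. 11 (1999), 17–48. Numbering follows arXiv:math/9709211.

[7] R. Liu and L. Zhang, *On extension of isometries and approximate isometries between unit spheres*, J. Math. Anal. Appl. 352 (2009), 749–761.

[8] S. Mazur and S. Ulam, *Sur les transformations isométriques d'espaces vectoriels normés*, C. R. Acad. Sci. Paris 194 (1932), 946–948.

[9] M. Mori and N. Ozawa, *Mankiewicz's theorem and the Mazur–Ulam property for C\*-algebras*, Studia Math. 250 (2020), 265–281.

[10] J. Nakamura and R. Tanaka, *Affine rigidity of convex boundaries in finite-dimensional normed spaces*, arXiv:2609.31096.

[12] M. Omladič and P. Šemrl, *On non linear perturbations of isometries*, Math. Ann. 303 (1995), 617–628.

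[13] OpenAI, *A positive solution to Tingley's problem*, preprint dated September 23, 2026, with a Lean formalization, github.com/openai/math.

[14] P. Šemrl and J. Väisälä, *Nonsurjective nearisometries of Banach spaces*, J. Funct. Anal. 198 (2003), 268–278.

[15] A. Sobczyk, *Projections in Minkowski and Banach spaces*, Duke Math. J. 8 (1941), 78–106.

[16] D. Tingley, *Isometries of the unit sphere*, Geom. Dedicata 22 (1987), 371–378.

[17] I. A. Vestfrid, *Near-isometries of the unit sphere*, Ukr. Mat. Zh. 72 (2020), no. 4, doi:10.37863/umzh.v72i4.6049.
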